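\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\mtwo}{{\mathbb M}^{2{\times}2}}
\newcommand{\mthree}{{\mathbb M}^{3{\times}3}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title[A short proof of the convergence of plate equilibria]{A short proof of the convergence of equilibria of thin elastic plates under physical growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mora and Scardia proved that equilibria of a clamped elastic plate of thickness $h$, with energy of order $h^\beta$, converge to solutions of the von K\'arm\'an equations ($\beta=4$) or of the linear plate equation ($\beta>4$), for energy densities that blow up under total compression. We give a short proof of their theorem. Since the stress is symmetric, the equilibrium equation can be tested with a Kirchhoff--Love field, and both plate equations follow from one passage to the limit. Compactness, boundary conditions and limit strain are obtained together from Korn's inequality on a fixed domain.
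\end{abstract}

\maketitle

\section{Introduction}

Plate theories describe an elastic body $S{\times}(-\frac h2,\frac h2)$ of small thickness $h$ by equations on the planar domain $S$. Which theory applies depends on the order $h^\beta$ of the elastic energy per unit thickness. By means of $\Gamma$-convergence, Le Dret and Raoult \cite{LDR} derived membrane theory for $\beta=0$, and Friesecke, James, and M\"uller \cite{FJM02,FJM06} treated all $\beta\geq2$. In particular, $\beta=4$ leads to the von K\'arm\'an theory and $\beta>4$ to the linear one.

These results concern minimizers. Convergence of general stationary points was proved for strips and rods in \cite{MMS,MM}, for von K\'arm\'an plates by M\"uller and Pakzad \cite{MP}, and for shells by Lewicka \cite{Lew}. In those works the derivative of the energy density $W$ grows at most linearly, so $W(F)$ cannot blow up as $\det F\to0$. Mora and Scardia \cite{MS} removed this restriction for plates with $\beta\geq4$. They use Ball's form of the equilibrium equation \cite{Ball}, in which the stress $DW(F)F^T$ is paired with test fields defined on the deformed configuration. Their method was carried over to rods in \cite{DM} and to incompressible plates in \cite{LL}.

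In \cite{MS} the stress is split along sets defined by an $h$-dependent threshold. The equations for its zeroth and first moments are derived separately. The second derivation involves the transverse shear stress divided by $h$, for which no bound is available. This term is computed in two ways and then eliminated, and the computation requires a truncation of the test fields at a rate matched to the threshold.

\medskip

The purpose of this paper is to give a simpler proof of the theorem of \cite{MS}. It rests on three observations.

First, the singular shear term need never appear. The stress is symmetric, so it sees only the symmetric gradient of a test field. We use the bounded Kirchhoff--Love field
\begin{equation}\label{KL}
\phi^h(z)=\Big(\psi(z')-\frac{\sin z_3}{h}\,\nabla'\varphi(z'),\ \frac1h\,\varphi(z')\Big).
\end{equation}
Along the deformed plate, the part of $\nabla\phi^h$ of order $1/h$ is skew-symmetric, and the symmetric part converges strongly in $L^2$. This one field gives the stretching and the bending equation.

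Second, the mean value theorem, applied with a fixed threshold, writes the scaled stress as a weakly convergent sequence in $L^2$ plus a remainder of order $h^{\beta/2}$ in $L^1$. That is all the information on the stress we need.

Third, the suitably scaled three-dimensional displacement has bounded symmetric gradient on the fixed domain $S{\times}(-\frac12,\frac12)$. Korn's inequality then gives compactness, all the boundary conditions, and the form of the limit strain.

Apart from Korn's inequality and standard facts on Sobolev spaces, the proof uses one external result: the approximation of a deformation gradient by rotations (Theorem~\ref{rigidity}). This is a statement about arbitrary $H^1$ maps, and it is also the starting point of \cite{MS}. We use no step of \cite{MS}, nor the further results quoted there, namely \cite[Lemmas~1 and~2, Corollary~1]{FJM06} and \cite[Proposition~3.2]{MP}.

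Several ingredients are not new. The scaling of the displacement, its combination with Korn's inequality, and Kirchhoff--Love test fields are classical in linear plate theory \cite{CD,Cia}. Infinitesimal isometries serve as test fields for shells in \cite{Lew}. The quadratic identity for rotations in Step~2 is used in \cite{FJM06}. From \cite{MP,MS} we take the use of the symmetry of the stress, the rescaled test fields of Step~4, and the choice $\psi=v\nabla'\varphi$ in Step~5. The idea of separating small from large strains is taken from \cite{FJM02,MS}, and the higher integrability of the scaled height is exploited in \cite{LL}. What is new, to our knowledge, is the way these are combined, in particular the direct use of \eqref{KL} in Ball's equation.

\medskip

Section~2 fixes the setting and collects some algebraic facts. Section~3 states the theorem. There we also make explicit a density property of the clamped part of the boundary, which is used tacitly in \cite{MS} and cannot be omitted. The proof is in Section~4.

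\section{Setting of the problem}

Let $S\subset\R^2$ be a bounded Lipschitz domain and let $\Gamma\neq\emptyset$ be a relatively open subset of $\partial S$. We put $I:=(-\frac12,\frac12)$ and $\Omega:=S{\times}I$. We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$, and $\nabla_h=(\nabla',\frac1h\partial_3)$. The upper left $2{\times}2$ block of $F\in\mthree$ is denoted by $F''$, and $\mthree_+$ is the set of matrices with positive determinant. The space $C^k_b$ consists of the $C^k$ functions whose derivatives of order $0,\dots,k$ are bounded.

The energy density $W\colon\mthree\to[0,+\infty]$ satisfies the hypotheses of \cite{MS}. For some $c,\delta,k>0$:
\begin{align}
&W\text{ is }C^1\text{ on }\mthree_+\text{ and }C^2\text{ in the $\delta$-neighbourhood of }SO(3);\label{W1}\\
&W=+\infty\text{ outside }\mthree_+,\qquad W(F)\to+\infty\text{ as }\det F\to0^+;\label{W2}\\
&W(RF)=W(F)\quad\text{for }R\in SO(3),\ F\in\mthree;\label{W3}\\
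&W=0\text{ on }SO(3),\qquad W(F)\geq c\dist^2(F,SO(3));\label{W4}\\
&|\Sigma(F)|\leq k(W(F)+1)\quad\text{on }\mthree_+,\quad\text{where }\Sigma(F):=DW(F)F^T.\label{W5}
\end{align}
Given $\beta\geq4$ and $g\in L^2(S)$, the total energy of a deformation $y\in H^1(\Omega;\R^3)$ of the rescaled plate is
$$
\mathcal J^h(y):=\int_\Omega W(\nabla_hy)\,dx-h^{(\beta+2)/2}\int_\Omega g(x')\,y_3\,dx .
$$

\begin{defn}\label{stat}
A field $\phi\in C^1_b(\R^3;\R^3)$ is \emph{admissible} if $\phi(x',hx_3)=0$ for $x\in\Gamma{\times}I$. A map $y\in H^1(\Omega;\R^3)$ is a \emph{stationary point} of $\mathcal J^h$ if $y(x)=(x',hx_3)$ on $\Gamma{\times}I$ and
\begin{equation}\label{EL}
\int_\Omega\Sigma(\nabla_hy):(\nabla\phi)(y)\,dx=h^{(\beta+2)/2}\int_\Omega g\,\phi_3(y)\,dx
\end{equation}
for every admissible $\phi$.
\end{defn}

This is the notion adopted in \cite{MS}. It is the necessary condition for minimality found by Ball \cite[Theorem~2.4]{Ball}.

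Let $\cL:=D^2W(\Id)$ and $Q_3(F):=\cL F:F$. The quadratic form $Q_2$ and the self-adjoint operator $\cL_2$ on $\mtwo$ are defined by
$$
Q_2(B)=\cL_2B:B:=\min\{Q_3(F):\ F''=B\}.
$$
We shall need the following standard facts.

\begin{lem}\label{alg}
{\rm(a)} The map $\Sigma$ takes symmetric values. It is $C^1$ in the $\delta$-neighbourhood of $SO(3)$, it vanishes on $SO(3)$, and $D\Sigma(\Id)=\cL$.

{\rm(b)} The operators $\cL$ and $\cL_2$ take symmetric values and vanish on skew-symmetric matrices. Moreover, $Q_2(B)\geq2c\,|\sym B|^2$.

{\rm(c)} If $E=\cL H$ and $Ee_3=0$, then $E''=\cL_2H''$.
\end{lem}

\begin{proof}
(a) For skew-symmetric $K$, differentiating $W(e^{sK}F)=W(F)$ at $s=0$ gives $\Sigma(F):K=0$. The other claims follow from \eqref{W1}, since $DW=0$ on the set $SO(3)$ of minimum points.

(b) By (a), $\cL$ takes symmetric values. Being self-adjoint, it vanishes on skew-symmetric matrices. Thus $Q_3$, and hence $Q_2$, depends only on the symmetric part of its argument. For symmetric $H$ and small $s$, \eqref{W4} gives $W(\Id+sH)\geq cs^2|H|^2$, so $Q_3(H)\geq2c|H|^2$.

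(c) As $E$ is symmetric and $Ee_3=0$, we have $Q_3(H+F)=Q_3(H)+2E'':F''+Q_3(F)$ for all $F$. Minimizing over $F''=B$ gives $Q_2(H''+B)=Q_3(H)+2E'':B+Q_2(B)$. Now compare the terms linear in $B$.
\end{proof}

\section{Statement of the main result}

The boundary conditions of the limit problem are encoded in the spaces
\begin{align*}
H^1_\Gamma&:=\{\psi\in H^1(S;\R^2):\ \psi=0\text{ on }\Gamma\},\\
H^2_\Gamma&:=\{\varphi\in H^2(S):\ \varphi=0,\ \nabla'\varphi=0\text{ on }\Gamma\}.
\end{align*}
We call $\psi\in C^1_b(\R^2;\R^2)$ and $\varphi\in C^2_b(\R^2)$ \emph{regular test functions} if $\psi$, $\varphi$, and $\nabla'\varphi$ vanish on $\Gamma$. As in \cite{MS}, where this is used without comment in Steps~5 and~7, it is understood that
\begin{equation}\label{dense}
\text{regular test functions are dense in }H^1_\Gamma\text{ and in }H^2_\Gamma.
\end{equation}
This holds, for instance, if $\Gamma=\partial S$ or if $\Gamma$ is a finite union of arcs \cite{Dok,Ber}. See also Remark~\ref{wild}.

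To treat both regimes at once, we set $\lambda:=1$ if $\beta=4$ and $\lambda:=0$ if $\beta>4$. For $u\in H^1_\Gamma$ and $v\in H^2_\Gamma$ let
\begin{equation}\label{defN}
N:=\cL_2\Big(\sym\nabla'u+\frac\lambda2\,\nabla'v\otimes\nabla'v\Big).
\end{equation}
The limit equations are
\begin{gather}
\int_SN:\nabla'\psi\,dx'=0,\label{stretch}\\
\int_S\Big(\lambda N:(\nabla'v\otimes\nabla'\varphi)+\frac1{12}\cL_2(\nabla')^2v:(\nabla')^2\varphi\Big)dx'=\int_Sg\varphi\,dx',\label{bend}
\end{gather}
for all $\psi\in H^1_\Gamma$ and $\varphi\in H^2_\Gamma$. For $\lambda=1$ they are the Euler--Lagrange equations of the von K\'arm\'an functional. For $\lambda=0$, \eqref{bend} is the linear plate equation.

\begin{thm}[{Mora and Scardia \cite[Theorem~3.1]{MS}}]\label{main}
Let $W$ satisfy \eqref{W1}--\eqref{W5} and let $\beta\geq4$. For a sequence $h\to0$, let $y^h$ be stationary points of $\mathcal J^h$ with
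\begin{equation}\label{energy}
\int_\Omega W(\nabla_hy^h)\,dx\leq Ch^\beta ,
\end{equation}
and define
$$
u^h:=\frac1{h^{\beta/2}}\int_I\big((y^h)'-x'\big)\,dx_3,\qquad v^h:=\frac1{h^{(\beta-2)/2}}\int_Iy^h_3\,dx_3 .
$$
Then there are $u\in H^1_\Gamma$ and $v\in H^2_\Gamma$ such that, along a subsequence, $u^h\wto u$ weakly in $H^1(S;\R^2)$ and $v^h\to v$ strongly in $H^1(S)$. Moreover:
\begin{itemize}
\item[(i)] if $\beta=4$, then $(u,v)$ solves \eqref{stretch}--\eqref{bend} with $\lambda=1$;
\item[(ii)] if $\beta>4$, then $u=0$, $v$ solves \eqref{bend} with $\lambda=0$, and the whole sequence converges.
\end{itemize}
\end{thm}

\begin{rem}\label{wild}
Property \eqref{dense} enters only in the last paragraph of the proof. For an arbitrary $\Gamma$ we obtain the compactness, the boundary conditions, and \eqref{stretch}--\eqref{bend} for all regular test functions. The following example, which is not used later, shows that without \eqref{dense} the equations can fail for Sobolev test functions.

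Let $S$ be the unit disc, with outer normal $\nu$. Let $\beta>4$, $g=1$, and $W(F)=\frac14(|F|^4-9)-3\log\det F$ on $\mthree_+$. This density is isotropic and polyconvex, and it satisfies \eqref{W1}--\eqref{W5}. Let $y^h$ minimize $\mathcal J^h$ among the deformations clamped on all of $\partial S{\times}I$. Such minimizers exist \cite{Ball77}, are stationary \cite[Theorem~2.4]{Ball}, and satisfy \eqref{energy} \cite[Remark~3.2]{MS}. By Theorem~\ref{main} for the fully clamped plate, $v^h\to v=a(1-|x'|^2)^2$ with $a>0$. Integration by parts gives, for $\varphi\in H^2(S)\cap H^1_0(S)$,
\begin{equation}\label{defect}
\int_S\Big(\frac1{12}\cL_2(\nabla')^2v:(\nabla')^2\varphi-g\varphi\Big)dx'=\frac{2a}3\int_{\partial S}Q_2(\nu\otimes\nu)\,\partial_\nu\varphi\,d\mathcal H^1 .
\end{equation}
Take a dense sequence $(p_j)$ in $\partial S$. Since points have zero capacity, there are smooth $f_j\geq0$, equal to $1$ on an open disc $B_j\ni p_j$, with $\sum_j\|f_j\|_{H^1(S)}$ as small as we wish. The trace of $f:=(1-\sum_jf_j)^+$ then vanishes on $\Gamma:=\partial S\cap\bigcup_jB_j$, but not on all of $\partial S$. As $\Gamma$ is dense in $\partial S$, it has the same admissible fields as $\partial S$. So the $y^h$ are also stationary for $\Gamma$. However, a function $\varphi\in H^2(S)\cap H^1_0(S)$ with $\partial_\nu\varphi=f$ belongs to $H^2_\Gamma$ and makes \eqref{defect} strictly positive.
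\end{rem}

\section{Proof of Theorem~\ref{main}}

We use the following form of the rigidity estimate of \cite{FJM02}.

\begin{thm}[{\cite[Theorem~6 and Remark~5]{FJM06}}]\label{rigidity}
For every bounded Lipschitz domain $V\subset\R^2$ there are $c_0,C_0>0$ with the following property. Let $0<h\leq c_0$ and $y\in H^1(V{\times}I;\R^3)$, and suppose that $d:=\|\dist(\nabla_hy,SO(3))\|_{L^2(V\times I)}\leq c_0h$. Then there is $R\in H^1(V;\mthree)$, with values in $SO(3)$, such that
$$
\|\nabla_hy-R\|_{L^2(V\times I)}\leq C_0d,\qquad\|\nabla'R\|_{L^2(V)}\leq C_0d/h .
$$
\end{thm}

We also use Korn's inequality on the fixed domain $\Omega$:
\begin{equation}\label{korn}
\|U\|_{H^1(\Omega)}\leq C\|\sym\nabla U\|_{L^2(\Omega)}\quad\text{for }U\in H^1(\Omega;\R^3)\text{ with }U=0\text{ on }\Gamma{\times}I .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $F^h:=\nabla_hy^h$, $\eps:=h^{\beta/2}$, and $\lambda_h:=\eps/h^2$. Then $\eps\leq h^2$ for $h\leq1$, and $\lambda_h\to\lambda$. Subsequences are not relabelled.

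\medskip
\textit{Step 1. Approximation by rotations.}
Near a point of $\Gamma$, the set $S$ is the region below the graph of a Lipschitz function. Adding a small nonnegative bump to this function, we obtain a Lipschitz domain $V\supset S$ with $V\cap\partial S\subset\Gamma$ and $P:=V\setminus\overline S\neq\emptyset$. Extend $y^h$ by $(x',hx_3)$ on $P{\times}I$. By the boundary condition the extension is in $H^1(V{\times}I;\R^3)$, and its scaled gradient equals $\Id$ on $P{\times}I$.

By \eqref{W4} and \eqref{energy}, Theorem~\ref{rigidity} applies for small $h$, with $d\leq C\eps$. The resulting rotations $R^h$ satisfy $\|R^h-\Id\|_{L^2(P)}\leq C\eps$. Hence $\|R^h-\Id\|_{H^1(V)}\leq C\eps/h$ by Poincar\'e's inequality. Therefore
$$
G^h:=\frac{F^h-R^h}{\eps}\qquad\text{and}\qquad A^h:=\frac h\eps\,(R^h-\Id)
$$
are bounded in $L^2(\Omega)$ and in $H^1(S)$, respectively. Along a subsequence,
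\begin{equation}\label{conv}
G^h\wto G\text{ in }L^2(\Omega),\qquad A^h\to A\text{ in }L^4(S),\qquad F^h,R^h\to\Id\text{ a.e.}
\end{equation}

\medskip
\textit{Step 2. Compactness and limit strain.}
Let $D_h:=\diag(1,1,h)$ and
$$
U^h:=\frac1\eps\,D_h\big(y^h-(x',hx_3)\big).
$$
Then $U^h=0$ on $\Gamma{\times}I$, $\int_IU^h\,dx_3=(u^h,v^h)$, and
\begin{equation}\label{gradU}
\nabla U^h=\frac1\eps\,D_h(F^h-\Id)D_h=D_h\Big(G^h+\frac1hA^h\Big)D_h .
\end{equation}
The identity $(R^h)^TR^h=\Id$ reads $\frac1h\sym A^h=-\frac{\lambda_h}2(A^h)^TA^h$. Thus
\begin{equation}\label{symU}
\sym\nabla U^h=D_h\Big(\sym G^h-\frac{\lambda_h}2(A^h)^TA^h\Big)D_h ,
\end{equation}
which is bounded in $L^2(\Omega)$. By \eqref{korn} we may assume that $U^h\wto U$ in $H^1(\Omega;\R^3)$, where $U=0$ on $\Gamma{\times}I$. We may also assume that $U^h\to U$ in $L^4$ and almost everywhere. By \eqref{conv} and \eqref{symU},
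\begin{equation}\label{symlim}
\sym\nabla U=D_0\Big(\sym G-\frac\lambda2A^TA\Big)D_0,\qquad D_0=\diag(1,1,0).
\end{equation}
The third column of \eqref{symlim} says that $\partial_3U_3=0$ and $\partial_3U'=-\nabla'U_3$. Hence
$$
U=\big(u(x')-x_3\nabla'v(x'),\ v(x')\big)
$$
for some functions $u$ and $v$. Since $(u,v)=\int_IU\,dx_3$ and $\nabla'v=-12\int_Ix_3U'\,dx_3$, all of $u$, $v$, $\nabla'v$ are in $H^1(S)$ and vanish on $\Gamma$. So $u\in H^1_\Gamma$, $v\in H^2_\Gamma$, and $(u^h,v^h)\wto(u,v)$ in $H^1(S)$.

For $i=1,2$, the $i$-th column of \eqref{gradU} gives
$$
\big(h\,\partial_i(U^h)',\ \partial_iU^h_3\big)=(hG^h+A^h)e_i\to Ae_i\quad\text{strongly in }L^2(\Omega).
$$
The left-hand side converges weakly to $\partial_iv\,e_3$. It follows that $v^h\to v$ strongly in $H^1(S)$ and that $Ae_i=\partial_iv\,e_3$. In particular $(A^TA)''=\nabla'v\otimes\nabla'v$, and the upper left block of \eqref{symlim} becomes
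\begin{equation}\label{strain}
\sym G''=\sym\nabla'u+\frac\lambda2\,\nabla'v\otimes\nabla'v-x_3(\nabla')^2v .
\end{equation}
Finally, set $t^h:=y^h_3/h$. Since $(y^h)'=x'+\eps(U^h)'$ and $t^h=x_3+\lambda_hU^h_3$, we have
\begin{equation}\label{position}
(y^h)'\to x'\quad\text{and}\quad t^h\to t:=x_3+\lambda v(x')\qquad\text{in }L^4(\Omega)\text{ and a.e.}
\end{equation}

\medskip
\textit{Step 3. Passing to the limit in the equilibrium equation.}
Let $E:=\cL G$. Suppose that $\phi^h$ are admissible fields such that $\|\nabla\phi^h\|_{L^\infty}\leq C/h$ and
$$
\Phi^h:=(\sym\nabla\phi^h)(y^h)\to\Phi,\qquad h\,\phi^h_3(y^h)\to\zeta\qquad\text{strongly in }L^2(\Omega).
$$
We claim that
\begin{equation}\label{limit}
\int_\Omega E:\Phi\,dx=\int_\Omega g\,\zeta\,dx .
\end{equation}

Let $K_h:=\{x\in\Omega:|F^h-R^h|\leq\delta/2\}$. On $K_h$, Lemma~\ref{alg}(a) gives
$$
\Sigma(F^h)=\Sigma(F^h)-\Sigma(R^h)=\eps\,\cL^hG^h,\qquad\cL^h:=\int_0^1D\Sigma\big(R^h+s(F^h-R^h)\big)\,ds .
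$$
Set $\cL^h:=0$ outside $K_h$. The $\cL^h$ are uniformly bounded, and they converge to $\cL$ a.e.\ by \eqref{conv}. Hence $\cL^hG^h\wto E$ weakly in $L^2(\Omega)$.

Outside $K_h$ we have $1\leq4\delta^{-2}\eps^2|G^h|^2$. Also, $F^h\in\mthree_+$ a.e., because the energy is finite. So \eqref{W5} and \eqref{energy} give
$$
\int_{\Omega\setminus K_h}|\Sigma(F^h)|\,dx\leq k\int_\Omega\big(W(F^h)+4\delta^{-2}\eps^2|G^h|^2\big)\,dx\leq C\eps^2 .
$$
As $\Sigma$ is symmetric, \eqref{EL} divided by $\eps$ reads
$$
\int_\Omega\cL^hG^h:\Phi^h\,dx+\frac1\eps\int_{\Omega\setminus K_h}\Sigma(F^h):\Phi^h\,dx=\int_\Omega g\,h\,\phi^h_3(y^h)\,dx .
$$
The second term is at most $C\eps/h\leq Ch$ in absolute value. Letting $h\to0$ proves \eqref{limit}.

\medskip
\textit{Step 4. The limit stress is planar.}
For $b\in C^\infty_c(S{\times}\R;\R^3)$, consider the admissible fields
$$
\phi^h(z):=h\int_0^{z_3/h}b(z',s)\,ds .
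$$
They satisfy $|\phi^h|+|\nabla'\phi^h|\leq Ch$ and $\partial_3\phi^h(z)=b(z',z_3/h)$. By \eqref{position} and dominated convergence, Step~3 applies with $\Phi=\sym(b(x',t)\otimes e_3)$ and $\zeta=0$. Since $E$ is symmetric, we get
$$
\int_\Omega Ee_3\cdot b\big(x',x_3+\lambda v(x')\big)\,dx=0 .
$$
Extend $E$ by zero to $S{\times}\R$ and substitute $s=x_3+\lambda v(x')$ for each fixed $x'$. As $b$ is arbitrary, $E(x',s-\lambda v(x'))e_3=0$ for a.e.\ $(x',s)$. That is, $Ee_3=0$ a.e.\ in $\Omega$. By Lemma~\ref{alg}(b),(c), \eqref{strain}, and \eqref{defN},
\begin{equation}\label{stress}
E''=\cL_2G''=N-x_3\,\cL_2(\nabla')^2v .
\end{equation}

\medskip
\textit{Step 5. The plate equations.}
Let $\psi$ and $\varphi$ be regular test functions, and let $\phi^h$ be the field \eqref{KL}. It belongs to $C^1_b(\R^3;\R^3)$, vanishes on $\Gamma{\times}\R$, and satisfies $\|\nabla\phi^h\|_{L^\infty}\leq C/h$. Its symmetric gradient is
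$$
\sym\nabla\phi^h(z)=
\begin{pmatrix}
\sym\nabla'\psi(z')-\dfrac{\sin z_3}{h}\,(\nabla')^2\varphi(z')&\dfrac{1-\cos z_3}{2h}\,\nabla'\varphi(z')\\[3mm]
\dfrac{1-\cos z_3}{2h}\,\nabla'\varphi(z')^T&0
\end{pmatrix}.
$$
We evaluate it at $z=y^h=((y^h)',ht^h)$. Since $t^h$ is bounded in $L^4(\Omega)$,
$$
\Big|\frac{\sin(ht^h)}h-t^h\Big|+\frac{1-\cos(ht^h)}h\leq h\,(t^h)^2\to0\quad\text{in }L^2(\Omega).
$$
Together with \eqref{position}, this shows that Step~3 applies with $\zeta=\varphi(x')$ and
$$
\Phi=\begin{pmatrix}\sym\nabla'\psi-(x_3+\lambda v)(\nabla')^2\varphi&0\\0&0\end{pmatrix}.
$$
We insert \eqref{stress} in \eqref{limit} and integrate in $x_3$, using $\int_Ix_3\,dx_3=0$ and $\int_Ix_3^2\,dx_3=\frac1{12}$. The result is
\begin{equation}\label{both}
\int_S\Big(N:\big(\nabla'\psi-\lambda v(\nabla')^2\varphi\big)+\frac1{12}\cL_2(\nabla')^2v:(\nabla')^2\varphi\Big)dx'=\int_Sg\varphi\,dx' .
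\end{equation}

The choice $\varphi=0$ gives \eqref{stretch} for regular $\psi$. Then \eqref{stretch} also holds for $\psi=v\nabla'\varphi$. Indeed, this is the $H^1$ limit of the regular test functions $v_j\nabla'\varphi$, where $v_j\in C^\infty_c(\R^2)$ and $v_j\to v$ in $H^1(S)$. As $N$ is symmetric, we obtain
$$
-\int_SN:v(\nabla')^2\varphi\,dx'=\int_SN:(\nabla'v\otimes\nabla'\varphi)\,dx' .
$$
Hence \eqref{both} with $\psi=0$ is \eqref{bend} for regular $\varphi$.

Since $N\in L^2(S)$ and $H^1(S)\subset L^4(S)$, both equations are continuous in $\psi\in H^1$ and $\varphi\in H^2$. By \eqref{dense} they hold for all $\psi\in H^1_\Gamma$ and $\varphi\in H^2_\Gamma$, which proves (i). If $\beta>4$, then \eqref{stretch} with $\psi=u$ and Lemma~\ref{alg}(b) give $\sym\nabla'u=0$. Thus $u=0$, by \eqref{korn} applied to $(u,0)$. Likewise, the difference of two solutions of \eqref{bend} in $H^2_\Gamma$ has zero Hessian, and so it vanishes. The limit is therefore the same along all subsequences, and (ii) follows.
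\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball77} J.M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 63 (1977), 337--403.

\bibitem{Ball} J.M. Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, New York, 2002, 3--59.

\bibitem{Ber} J.-M.E. Bernard, Density results in Sobolev spaces whose elements vanish on a part of the boundary, \emph{Chin. Ann. Math. Ser. B} 32 (2011), 823--846.

\bibitem{Cia} P.G. Ciarlet, \emph{Mathematical Elasticity. Vol. II: Theory of Plates}, North-Holland, Amsterdam, 1997.

\bibitem{CD} P.G. Ciarlet, P. Destuynder, A justification of the two-dimensional linear plate model, \emph{J. M\'ecanique} 18 (1979), 315--344.

\bibitem{DM} E. Davoli, M.G. Mora, Convergence of equilibria of thin elastic rods under physical growth conditions for the energy density, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012), 501--524.

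\bibitem{Dok} P. Doktor, On the density of smooth functions in certain subspaces of Sobolev space, \emph{Comment. Math. Univ. Carolin.} 14 (1973), 609--622.

\bibitem{FJM02} G. Friesecke, R.D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{FJM06} G. Friesecke, R.D. James, S. M\"uller, A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 183--236.

\bibitem{LDR} H. Le Dret, A. Raoult, The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity, \emph{J. Math. Pures Appl.} 74 (1995), 549--578.

\bibitem{Lew} M. Lewicka, A note on convergence of low energy critical points of nonlinear elasticity functionals, for thin shells of arbitrary geometry, \emph{ESAIM Control Optim. Calc. Var.} 17 (2011), 493--505.

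\bibitem{LL} M. Lewicka, H. Li, Convergence of equilibria for incompressible elastic plates in the von K\'arm\'an regime, \emph{Commun. Pure Appl. Anal.} 14 (2015), 143--166.

\bibitem{MM} M.G. Mora, S. M\"uller, Convergence of equilibria of three-dimensional thin elastic beams, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 138 (2008), 873--896.

\bibitem{MMS} M.G. Mora, S. M\"uller, M.G. Schultz, Convergence of equilibria of planar thin elastic beams, \emph{Indiana Univ. Math. J.} 56 (2007), 2413--2438.

\bibitem{MS} M.G. Mora, L. Scardia, Convergence of equilibria of thin elastic plates under physical growth conditions for the energy density, \emph{J. Differential Equations} 252 (2012), 35--55. Statements and steps are numbered as in arXiv:0901.4041.

\bibitem{MP} S. M\"uller, M.R. Pakzad, Convergence of equilibria of thin elastic plates -- the von K\'arm\'an case, \emph{Comm. Partial Differential Equations} 33 (2008), 1018--1032.

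\end{thebibliography}

\end{document}
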